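# STABLE PRINCIPAL BUNDLES ON RATIONAL RULED SURFACES

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Let $G$ be a simple group which is not of type $A_n$ with $n\ge3$. For every rational ruled surface, we determine all topological types and all ample divisors for which stable principal $G$-bundles exist. We also show that many of the moduli spaces are rational, including those of $SO(N)$-bundles with $N\ge 7$ and $w_2\ne0$.

## INTRODUCTION.

Li and Qin [12] determined, for two values of $c_1$, the second Chern classes and the ample divisors for which a rational ruled surface carries stable rank-3 bundles. They showed that the moduli spaces are irreducible, unirational, and in some cases rational. For vector bundles of any rank, irreducibility is due to Walter [18], and rationality was studied by Costa and Miró-Roig [7]. Coskun and Huizenga [6] solved the existence problem by an algorithm, following the work of Drézet and Le Potier [8] on $\mathbb P^2$.

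For other structure groups, Balaji [3] proved that stable bundles exist when $c_2$ is large, and symplectic and orthogonal bundles on $\mathbb P^2$ were studied in [13, 1]. In this paper, we solve the existence problem on rational ruled surfaces for all simple groups outside type $A$, with no restriction on the topological type or the ample divisor. As in [12], the answer is in closed form.

The method is as follows. We describe the general bundle of each type explicitly. We then show that if it has no infinitesimal automorphisms, its stability can only improve as the polarization moves toward the anticanonical class. It remains to find a semistable bundle on the last wall and to decide when its automorphisms disappear under deformation. The last wall usually comes from line bundles, but in type $D_n$ it may come from rigid bundles of higher rank.

We now state the results. We work over $\mathbb C$. Let $\pi:X=\mathbb F_e\to\mathbb P^1$ be a rational ruled surface with fiber $f$ and minimal section $\sigma$, so that $\sigma^2=-e$. For an ample divisor $L=x\sigma+yf$, put $r_L=y/x$.

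Let $G$ be a simple group of adjoint type, with dual Coxeter number $h$ and fundamental coweights $\omega_i$ in Bourbaki's numbering. We normalize the inner product so that short coroots have square $2$, and write $[\lambda]\in\pi_1(G)$ for the class of a coweight. The *type* $\tau=(w,k)$ of a $G$-bundle $E$ consists of its characteristic class $w\in H^2(X,\pi_1(G))$ and the number $k=c_2(\operatorname{ad}E)/2h$. The class $w$ determines $k$ modulo $\mathbb Z$, and only such pairs are considered. Let $\mathfrak M_L(\tau)$ be the moduli space of slope $L$-stable $G$-bundles of type $\tau$.

**Theorem A.** *For every ample divisor $L$, the space $\mathfrak M_L(0,k)$ is nonempty if and only if $k\ge s(G)$, where $s(G)$ is as follows.*

| $G$ | $A_n$ | $B_3$ | $B_n,D_n\ (n\ge4)$ | $C_n$ | $G_2$ | $F_4$ | $E_6,E_7,E_8$ |
|---|---|---|---|---|---|---|---|
| $s(G)$ | $n+1$ | $4$ | $n$ | $2n$ | $3$ | $4$ | $5$ |

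Now let $w\neq0$, and assume that $G$ is not of type $A_n$ with $n\ge3$. Suppose first that $w\cdot f\ne0$. After applying an automorphism of $G$, we can write
$$w=[\mu]\sigma+[\omega-c\mu]f,\qquad k=(c+e/2)(\mu,\mu)-(\mu,\omega),$$
where $c\in\mathbb Z$ and $\mu,\omega$ occur in Table 1 (see 1.2). Put $m=2c+e-2$. We call $\tau$ *admissible* if the condition in the last column holds, and we then put $r_+(\tau)=e+c-d$.

**Table 1.**

| $G$ | $\mu$ | $\omega$ | $k$ | $d$ | condition |
|---|---|---|---|---|---|
| $A_n\ (n\le 2)$ | $\omega_1$ | $0$ | $\frac{n(m+2)}{2n+2}$ | $0$ | $m\ge n$ |
| $A_2$ | $\omega_1$ | $\omega_2$ | $(m+1)/3$ | $2$ | $m\ge5$ |
| $PSO(N),\ N\ge7$ | $\omega_1$ | $0$ | $(m+2)/2$ | $0$ | $m\ge N-3$ |
| | | $\omega_2$ | $m/2$ | $2$ | $m\ge N-1$ |
| | | $\omega_{n-1},\omega_n\ (N=2n)$ | $(m+1)/2$ | $n/2$ | $m\ge n+1$ |
| $C_n,\ n\ge2$ | $\omega_n$ | $0$ | $n(m+2)/4$ | $0$ | $m\ge2$ |
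| | | $\omega_j,\ j<n$ | $n(m+2)/4-j$ | $2$ | $m\ge6$, or $m=5$ and $2j\le n+1$ |
| $D_n,\ n\ge5$ | $\omega_n$ | $0$ | $n(m+2)/8$ | $0$ | $m\ge3$ and $(n,m)\ne(6,3)$ |
| | | $\omega_j,\ j\le n-2$ | $n(m+2)/8-j/2$ | $2$ | $m\ge6$, or $m=5$ and $2j\le n$ |
| | | $\omega_{n-1}$ | $(nm+4)/8$ | $\frac{l+1}{l-1}$ | $m\ge5$, or $m=4$ and $n$ odd |
| $E_6$ | $\omega_1$ | $0$ | $(2m+4)/3$ | $0$ | $m\ge4$ |
| | | $\omega_2$ | $(2m+1)/3$ | $2$ | $m\ge5$ |
| | | $\omega_3$ | $(2m-1)/3$ | $2$ | $m\ge6$ |
| | | $\omega_6$ | $(2m+2)/3$ | $2$ | $m\ge5$ |
| $E_7$ | $\omega_7$ | $0$ | $(3m+6)/4$ | $0$ | $m\ge4$ |
| | | $\omega_1$ | $(3m+2)/4$ | $2$ | $m\ge5$ |
| | | $\omega_6$ | $(3m-2)/4$ | $2$ | $m\ge7$ |

Here $l=\min(m,n-1)$, except that $l=m-1$ when $m=n-2$.

Suppose next that $w=[\lambda]f$ with $\lambda$ minuscule. We put $r_+(\tau)=\infty$, and call $\tau$ admissible if the type $([\lambda]\sigma,k)$ on $\mathbb F_0$ is admissible.

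Finally, we define a lower bound $r_-(\tau)$ for each admissible type.

- If $e=0$, then $r_-(\tau)=1/r_+(\tau')$, where $\tau'$ is obtained by exchanging the two rulings.
- If $e=1$, $G$ is of type $D_n$ with $n\ge5$ odd, $w=[\omega_{n-1}]f$ or $[\omega_n]f$, and $k=(n+1)/2$, then $r_-(\tau)=5/4$.
- In all other cases, $r_-(\tau)=0$.

**Theorem B.** *Assume that $w\ne0$ and that $G$ is not of type $A_n$ with $n\ge3$. Then $\mathfrak M_L(\tau)$ is nonempty if and only if $\tau$ is admissible and*
$$r_-(\tau)<r_L<r_+(\tau).$$

In both theorems, the nonempty spaces are irreducible and unirational of dimension $2hk-\dim G$, and the moduli stacks are smooth.

For rank-3 bundles with $c_1=\sigma+f$, we have $\omega=0$ and $c=(3c_2-2)/2$ if $c_2$ is even, and $\omega=\omega_2$ and $c=(3c_2-1)/2$ if $c_2$ is odd. So the first two rows give the walls $e+(3c_2-2)/2$ and $e+(3c_2-5)/2$ of [12, Theorem B].

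**Theorem C.** *In the situation of Theorem B, assume that $\mathfrak M_L(\tau)$ is nonempty. If $w=[\lambda]f$, use the row of Table 1 belonging to $([\lambda]\sigma,k)$ on $\mathbb F_0$.*

(i) *In the first five rows, $\mathfrak M_L(\tau)$ is rational. This includes all $SO(N)$-bundles with $N\ge7$ and $w_2\ne0$.*

(ii) *If $k$ exceeds a constant depending only on $G$, then $\mathfrak M_L(\tau)$ is rational, with two possible exceptions: type $E_7$ with $\omega=0$; and types $C_n,D_n$ with $\mu=\omega_n$, $\omega=\omega_j$ and $n,j$ both even (where $\omega_0=0$).*

We do not decide rationality in the remaining cases, or for $w=0$.

Several ideas are borrowed. Subsection 1.2 adapts Walter's use of prioritary sheaves [18], and its description by jumping fibers is related to the factorization of framed bundles in [4]. Subsection 1.3 is modeled on Schofield's stability theorem for Schur roots [17] and on the role of the anticanonical polarization in [6]. For vector bundles, the construction of a semistable bundle on the last wall appears in [12, 19].

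In section 1, we describe general bundles and compare polarizations. In section 2, we locate the last wall. In section 3, we complete the proofs and apply the results to $\mathbb P^2$.

## 1. General bundles and their stability.

### 1.1. Conventions.

Let $K=-2\sigma-(e+2)f$ be the canonical divisor, and put $r_K=1+e/2$. "Stable at $r$" means stable for $\sigma+rf$, where $r>e$ is rational.

A *reduction* of $E$ is a reduction to a proper parabolic subgroup over the complement of a finite set. Let $\zeta$ denote the first Chern class of its bundle of nilradicals. Then $E$ is $L$-stable (respectively, $L$-semistable) if $\zeta\cdot L<0$ (respectively, $\le0$) for all reductions. We use the same definition of semistability for nef $L$.

We use the following standard facts [2, 11, 14, 15], where $L$ is ample.

- Stability and semistability are open conditions, and a stable bundle has $H^0(\operatorname{ad}E)=0$.
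- A bundle $E$ is semistable if and only if $\operatorname{ad}E$ is. Every representation on which the connected center acts by scalars then gives a semistable vector bundle.
- An unstable bundle has a canonical reduction. Its parabolic subalgebra and its nilradical are the parts of slopes $\ge0$ and $>0$ in the Harder–Narasimhan filtration of $\operatorname{ad}E$.

Since $X$ is simply connected and $H^2(\mathcal O_X)=0$, a $G$-bundle lifts to a finite cover of $G$ exactly when $w$ does, and the lift is unique up to isomorphism. So nothing is lost by taking $G$ adjoint.

### 1.2. Prioritary bundles.

In this subsection, $G$ is any simple adjoint group. We call $E$ *prioritary* if $H^2(\operatorname{ad}E(-f))=0$. Such bundles of type $\tau$ form a smooth stack $\mathcal P(\tau)$ of dimension $2hk-\dim G$. Since $-K-f$ is effective and nonzero, a bundle which is semistable for an ample divisor is prioritary.

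Every $G$-bundle on $\mathbb P^1$ is induced from $\mathcal O(1)$ by a dominant coweight $\lambda$; we call it $F_\lambda$. The bundles in a given class of $\pi_1(G)$ form a smooth irreducible stack. In it, $F_\lambda$ has codimension $\sum_{\gamma>0}\max(\gamma(\lambda)-1,0)$. Thus $F_\lambda$ is rigid exactly when $\lambda$ is zero or minuscule.

Let $\theta$ be the highest root. Codimension one occurs only for $\lambda=\theta^\vee$. Indeed, $\theta$ must be the only root with value at least $2$ on $\lambda$, and $\theta(\lambda)=2$. So $\gamma(\lambda)\ge1$ for each simple root $\gamma$ such that $\theta-\gamma$ is a root. Hence $\lambda-\theta^\vee$ is dominant and is killed by $\theta$, so it is zero.

Choose coordinates $(t,z)$ away from $\sigma$ and a fiber $f_\infty$, with $\pi=t$ and $\sigma=\{z=\infty\}$. Let $x\in\mathfrak g$ be a long root element, let $a\in\mathbb C$, and put $u=z-a$. On $\mathbb P^1\times\operatorname{Spec}\mathbb C[[t]]$, modify the trivial $SL_2$-bundle along $t=0$ by using the frames
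$$\begin{pmatrix}1&1/(tu)\\0&1\end{pmatrix}\ \text{ for }u\ne0,\qquad \begin{pmatrix}1/t&0\\u&t\end{pmatrix}\ \text{ for }u\ne\infty .$$
The transition matrix is $\left(\begin{smallmatrix}0&-1/u\\u&t\end{smallmatrix}\right)$. Let $J(a,x)$ be the modification induced by an $SL_2\to G$ through $x$. By Hartogs' theorem, it is determined by its frame $\exp(x/(tu))$ at the generic point of the closed fiber.

**Lemma 1.1.** *Let a deformation of $F_{\theta^\vee}$ over $\mathbb C[[t]]$ have nonzero Kodaira–Spencer class and be trivialized along $\sigma$. Then it is isomorphic, together with its trivialization, to some $J(a,x)$.*

*Proof.* Let $x=x_\theta$. The family $J(0,x)$ is miniversal. Multiplying $t$ by a unit does not change its isomorphism class, as one sees by multiplying the transition matrix on both sides by a diagonal matrix. So the given bundle has frame $g\exp(x/(tz))$ with $g\in G(\mathbb C[[t]])$.

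It remains to show that $G(\mathbb C[[t]])$ permutes the modifications $J$. This is clear for constant $g$. The elements $g\equiv1\pmod t$ are generated by torus elements and by the elements $\exp(tb\,x_\gamma)$, where $\gamma$ is a root and $b\in\mathbb C[[t]]$.

A torus element multiplies $x$ by an element of $1+t\mathbb C[[t]]$, so it fixes $J(a,x)$. If $\gamma\ne-\theta$, then
$$\operatorname{Ad}(\exp(-x/(tu)))(tb\,x_\gamma)=b\,(tx_\gamma-[x,x_\gamma]/u)$$
is nilpotent and has no pole along $t=0$, so $J(a,x)$ is again fixed. If $\gamma=-\theta$, multiplication in $SL_2$ shows that $u$ is replaced by $u+b(0)$. $\square$

Suppose now that $w\cdot f=[\mu]$, where $\mu$ is minuscule and dual to the simple root $\alpha$. Let $\mathfrak m$ and $\mathfrak u$ be the parts of $\mathfrak g$ of $\mu$-weights $0$ and $1$, and let $M$ be the Levi subgroup with Lie algebra $\mathfrak m$.

For a coweight $\nu$, the torus bundle $\mu\sigma+\nu f$ has $k=e(\mu,\mu)/2-(\mu,\nu)$. Since $(\mu,\alpha^\vee)=1$, the coweights $\nu$ which give the type $\tau$ form one class in $\pi_1(M)$. Take the $M$-dominant $\nu$ in this class which defines a rigid $M$-bundle $F$ on $\mathbb P^1$.

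For the groups of Theorem B, the Dynkin diagram of $M$ is connected or empty. So $\nu=\omega-c\mu$, where $\omega$ is zero or a fundamental coweight which is minuscule for $M$. This gives the rows of Table 1.

Put
$$V=H^1(X,\pi^*\mathfrak u_F(\sigma))=H^1(\mathbb P^1,\mathfrak u_F)\oplus H^1(\mathbb P^1,\mathfrak u_F(-e)).$$
As $\mathfrak u$ is abelian, each $v\in V$ defines a bundle for the parabolic subgroup $M\exp\mathfrak u$, and hence a $G$-bundle $E_v$.

**Proposition 1.2.** *If $\mathcal P(\tau)$ is nonempty, then it is irreducible and is dominated by a rational variety. More precisely, the following bundles belong to it and include its general member:*

(i) *if $w=[\lambda]f$ with $\lambda$ zero or minuscule, the modifications of $\pi^*F_\lambda$ by $J(a_i,x_i)$ along $k$ distinct fibers $t=t_i$;*

(ii) *if $w\cdot f\ne0$, the bundles $E_v$.*

*Proof.* On a general fiber, the adjoint bundles in (i) and (ii) have summands of degree at most $1$. Since $(K+f)\cdot f=-2$, they are prioritary by Serre duality.

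For prioritary $E$, the map $H^1(\operatorname{ad}E)\to H^1(\operatorname{ad}E|_f)$ is onto. So restriction to a fiber is a smooth morphism of stacks. A dimension count and generic smoothness now show the following for a general member of any component. It is rigid on $f_\infty$, and each nonrigid fiber is $F_{\theta^\vee}$, with nonzero Kodaira–Spencer class in the $t$-direction.

(i) Away from the jumping fibers, $E$ is canonically $\pi^*(E|_\sigma)$. By Lemma 1.1, it is obtained from this bundle by modifications $J(a_i,x_i)$. Each contributes $1$ to $k$, because the contribution is local and equals $1$ for $SL_2$.

Deform $E|_\sigma$ to the rigid bundle $F_\lambda$. After an étale base change, this family is trivial over the affine $t$-line [9], so we may carry the modifications along. Hence every component is dominated by the family in (i). Writing $x_i=\operatorname{Ad}(g_i)x_\theta$, we parametrize this family by an open subset of the rational variety $(\mathbb A^2\times G)^k$.

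(ii) Since $[\theta^\vee]=0$, every fiber of a general $E$ is $F_\mu$. The subbundle $\pi^*\pi_*\operatorname{ad}E$ gives a reduction to $M\exp\mathfrak u$. Its Levi bundle, twisted by $-\mu\sigma$, is trivial on all fibers, so it comes from an $M$-bundle $F'$ on $\mathbb P^1$.

The map $E\mapsto F'$ is smooth, since $H^2(\pi^*\mathfrak u_{F'}(\sigma))=0$. Its fibers are quotients of vector spaces. Its target is irreducible, since $\tau$ determines the class of $F'$ in $\pi_1(M)$. Thus $\mathcal P(\tau)$ is irreducible, and $F'=F$ for general $E$. $\square$

In particular, all nonempty $\mathfrak M_L(\tau)$ are irreducible and unirational, and for fixed $\tau$ they are birational to each other.

*Remark* 1.3. Isomorphisms between the bundles in (i) are the automorphisms of $F_\lambda$ which respect the modifications. Sections of $\operatorname{ad}E$ are described in the same way. Neither description involves $e$.

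### 1.3. Comparison of polarizations.

We call $\tau$ a *Schur type* if $H^0(\operatorname{ad}E)=0$ for some, and hence for a general, $E\in\mathcal P(\tau)$. This is necessary for the existence of stable bundles. By Riemann–Roch, it implies
$$k\ge\dim G/2h.\tag{1.4}$$

**Lemma 1.5.** *Let $\tau$ be a Schur type, and let $L$ be an ample divisor with $\mathfrak M_L(\tau)=\emptyset$. Then a general $E\in\mathcal P(\tau)$ has a reduction with $\zeta\cdot L\ge0$ and $\zeta\cdot K>0$.*

*Proof.* If the general bundle is unstable, take its canonical reduction. Otherwise, take a reduction with $\zeta\cdot L=0$. We may assume that these reductions form a family over a variety $\Sigma$ which is smooth over $\mathcal P(\tau)$. In the first case this follows from the relative Harder–Narasimhan filtration. In the second it follows from the countability of the relative Quot schemes and generic smoothness.

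Let $E$ be a member of the family, with its reduction defined over $U\subset X$. Let $\mathfrak p,\mathfrak p',\mathfrak r\subset\operatorname{ad}E$ be the saturated subsheaves given by the parabolic subalgebra, its derived algebra and its solvable radical. They are reflexive, hence locally free, and $c_1(\mathfrak r)=\zeta$.

All Harder–Narasimhan slopes of $\mathfrak p'$ and $\mathfrak r$ are nonnegative. In the first case, their quotients by the nilradical are, over $U$, direct summands of the semistable part of slope zero. In the second case, they are subsheaves of degree zero of a semistable bundle of degree zero. Since $K\cdot L<0$, we obtain
$$H^2(\mathfrak p')=H^2(\mathfrak r)=0.$$

The Killing form gives a map $\operatorname{ad}E\to\mathfrak r^*$ with kernel $\mathfrak p'$ and cokernel of finite length. Hence $H^1(\operatorname{ad}E)\to H^1(\mathfrak r^*)$ is onto.

We claim that this map is zero. Every class in $H^1(\operatorname{ad}E)$ comes from a tangent vector to $\Sigma$. So its restriction to $U$ comes from the Kodaira–Spencer class of the reduction, which lies in $H^1(U,\mathfrak p)$. The image of that class in $H^1(U,\mathfrak p/\mathfrak p')$ measures the deformation of the line bundles given by the characters of the parabolic subgroup. These line bundles extend to $X\times\Sigma$, and $H^1(\mathcal O_X)=0$, so the image is zero. The class therefore comes from $H^1(U,\mathfrak p')$ and vanishes in $H^1(U,\mathfrak r^*)$. As $X-U$ is finite, $H^1(X,\mathfrak r^*)$ injects into $H^1(U,\mathfrak r^*)$. This proves the claim.

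Thus $H^1(\mathfrak r^*)=0$. A character of the parabolic subgroup gives a nonzero section of $\mathfrak r^*$, so $\chi(\mathfrak r^*)\ge1$. On the other hand, $H^0(\mathfrak r)=H^2(\mathfrak r)=0$, so $\chi(\mathfrak r)\le0$. By Riemann–Roch,
$$\zeta\cdot K=\chi(\mathfrak r^*)-\chi(\mathfrak r)>0.\qquad\square$$

**Corollary 1.6.** *Let $\tau$ be a Schur type. If $-K$ is ample, then $\mathfrak M_{-K}(\tau)\neq\emptyset$. If the general member of $\mathcal P(\tau)$ is semistable for a nef divisor $D$, then $\mathfrak M_L(\tau)\ne\emptyset$ for every ample $L=-xK+yD$ with $x>0$ and $y\ge0$.*

*Proof.* Otherwise the reduction in Lemma 1.5 would have $\zeta\cdot L<0$. $\square$

For ample $D$, the hypothesis on $D$ holds as soon as one bundle of type $\tau$ is $D$-semistable. For base point free $D$, it holds as soon as one member of $\mathcal P(\tau)$ is semistable on a smooth connected curve in some $|nD|$.

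We end this section with two lemmas on automorphisms.

**Lemma 1.7.** *Let $E_1\in\mathcal P(\tau)$. If some $v\in H^1(\operatorname{ad}E_1)$ has zero stabilizer in $H^0(\operatorname{ad}E_1)$, then $\tau$ is a Schur type.*

*Proof.* Deform $E_1$ over a smooth curve in the direction $v$. If the general adjoint bundle had a nonzero section, then some nonzero $x\in H^0(\operatorname{ad}E_1)$ would extend over the family near the origin. This gives $[x,v]=0$. $\square$

**Lemma 1.8.** *Let $\mathfrak g=\bigoplus\mathfrak g_i$ be the grading of a maximal parabolic subgroup, and let $E_1$ reduce to its Levi factor. Assume that $\mathfrak g_0(E_1)$ is semistable at $r_0$ and at some point on each side of $r_0$, and that $\deg\mathfrak g_1(E_1)$ changes sign at $r_0$. Then $E_1$ is semistable at $r_0$, and $H^0(\mathfrak g_i(E_1))=0$ for $i\ne0$.*

*Proof.* Each $\mathfrak g_i(E_1)$ is semistable at the three points. Its degree is zero at $r_0$. If $i\ne0$, the degree is negative at one of the other two points. $\square$

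## 2. The last wall.

In this section, $w\cdot f\ne0$ and $G$ is as in Theorem B. We prove the following result.

**Proposition 2.1.** *Let $L$ be ample with $r_L\ge r_K$. Then $\mathfrak M_L(\tau)\ne\emptyset$ if and only if $\tau$ is admissible and $r_L<r_+(\tau)$.*

### 2.1. The set-up.

Put $d_0=(\omega,\omega)/(\omega,\mu)$ if $\omega\neq0$, and $d_0=0$ otherwise. Then $d_0=d$, except in the row $(D_n,\omega_n,\omega_{n-1})$ with $m\le n-2$, where $d>d_0$ for admissible types. We postpone that case to 2.4.

The torus bundle $\mu\sigma+\nu f$ has degree $\omega-(e+c-r)\mu$ at $r$. Every $E_v$ reduces to the maximal parabolic subgroup defined by $\omega$, or by $\mu$ if $\omega=0$. This reduction has $\zeta\cdot L<0$ exactly when
$$r_L<r_0:=e+c-d_0 .$$
So we may assume this inequality. Since $r_L>e$ and $r_L\ge r_K$, it gives
$$c>d_0,\qquad m>2d_0.\tag{2.2}$$

Let $\mathfrak u_i$ and $\mathfrak m_i$ be the parts of $\mathfrak u$ and $\mathfrak m$ of $\omega$-weight $i$. Then $\mathfrak u_F=\bigoplus_{i=0}^2\mathfrak u_i\otimes\mathcal O(i-c)$, and all its nonzero summands have negative degree by (2.2). With $\Gamma=\operatorname{Aut}F$, we get
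$$V=\mathfrak u_0^{\,m}\oplus\mathfrak u_1^{\,m-2}\oplus\mathfrak u_2^{\,m-4},\qquad \operatorname{Lie}\Gamma=\mathfrak m_0\oplus\mathfrak m_1^{\,2},$$
where exponents denote direct sums. Isomorphism classes of the $E_v$ correspond to $\Gamma$-orbits in $V$, and $H^0(\operatorname{ad}E_v)$ is the stabilizer of $v$ in $\operatorname{Lie}\Gamma$.

We need a few entries of Elashvili's classification of generic stabilizers [10]. Let $S$ be a half-spin representation of $\mathfrak{so}_{10}$.

**Lemma 2.3** ([10]). *The generic stabilizer is zero*

(i) *for $\mathfrak{sl}_n$ on $(\wedge^2\mathbb C^n)^m$ with $n\ge5$, if and only if $m\ge3$ and $(n,m)\ne(6,3)$;*

(ii) *for $\mathfrak{so}_{10}$ on $S^m$ and for $\mathfrak e_6$ on $(\mathbb C^{27})^m$, if and only if $m\ge4$;*

(iii) *for $\mathfrak{sl}_5$ on $(\wedge^2\mathbb C^5\oplus\wedge^4\mathbb C^5)^p$, if and only if $p\ge2$;*

(iv) *for $\mathfrak{so}_{10}$ on $(S\oplus\mathbb C^{10})^p$, if and only if $p\ge3$.*

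The answers do not change if we add a one-dimensional center acting with positive weights. Indeed, in each case with zero stabilizer, the representation has larger dimension than the algebra. So there is a nonconstant weighted homogeneous invariant, and the center rescales it.

**Lemma 2.4.** *Let $A$ be a vector space, and let $q,q'\in\wedge^2A$ be general.*

(i) *No nonzero element of $\mathfrak{gl}(A)$ kills $q,q'$ and four general vectors. If $\dim A$ is even, two vectors suffice.*

(ii) *If $\dim A\ge3$ and $\dim B=2$, then no nonzero element of $\mathfrak{gl}(A)\oplus\mathfrak{sl}(B)$ kills $q,q'$ and two general tensors $\phi,\phi'\in A\otimes B$.*

*Proof.* (i) If $\dim A$ is even, the pencil splits $A$ into planes $A_i$, and its stabilizer is $\bigoplus\mathfrak{sl}(A_i)$. Two general vectors project to a basis of each $A_i$.

If $\dim A$ is odd, let $a_1,\dots,a_4$ be the vectors. Extend the endomorphism by zero to $A\oplus\mathbb C\epsilon$. Then apply the even case to $q+a_1\wedge\epsilon$, $q'+a_2\wedge\epsilon$, $a_3+\epsilon$ and $a_4+\epsilon$.

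(ii) Let $(x,y)$ kill the four tensors. By (i), it suffices to show that $y=0$.

If $\dim A$ is even, then $\phi,\phi'$ give isomorphisms $\phi_i,\phi_i':A_i^*\to B$. The element $y$ commutes with the matrices $\phi_i'\phi_i^{-1}$. These are general, and there are at least two of them, so $y=0$.

If $\dim A=2p+1$, then $q^p\wedge\phi$ and $q^p\wedge\phi'$ span $\det A\otimes B$. So $y=-\operatorname{tr}x$ is a scalar, and $y=0$. $\square$

### 2.2. The types with $\omega=0$.

Here we also allow $G$ of type $A_n$ with $\mu=\omega_1$ and $n$ arbitrary. The bundle $E_0$ is semistable at $r_0=e+c$, because $\operatorname{ad}E_0$ is a sum of line bundles of degree zero. By Corollary 1.6, $\mathfrak M_L(\tau)$ is nonempty exactly when $\tau$ is a Schur type, that is, when $\mathfrak m$ has zero generic stabilizer on $\mathfrak u^m$.

For $\mathfrak{gl}_n$ on $(\mathbb C^n)^m$, this means $m\ge n$. For $\mathfrak{so}_{N-2}\oplus\mathbb C$ on $(\mathbb C^{N-2})^m$, the generic stabilizer is $\mathfrak{so}_{N-2-m}$ (read as zero when $m\geq N-3$), so the condition is $m\ge N-3$. For $\mathfrak{gl}_n$ on $(\operatorname{Sym}^2\mathbb C^n)^m$ with $n\ge2$, simultaneous diagonalization gives $m\ge2$. The other rows follow from Lemma 2.3 (i) and (ii).

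### 2.3. The types with $\omega\ne0$ and $d=d_0$.

Grade $\mathfrak g$ by $\omega$. Let $G'$ be the simple factor of the corresponding Levi subgroup which contains the root $\alpha$. Let $v_0\in\mathfrak u_0^m$ be general, and put $E_1=E_{(v_0,0,0)}$.

The bundle $E_1$ reduces to this Levi subgroup. Its component in the adjoint group of $G'$ is a general bundle of the kind studied in 2.2, with the same $c$ and $m$. Its components in the other simple factors are trivial.

The groups $G'$ are listed below. By (2.2), $m$ satisfies the condition of 2.2 for $G'$, except possibly for $(E_6,\omega_6)$ and $(E_7,\omega_1)$. In these two cases $G'$ is orthogonal and $\mu$ gives its vector coweight, so we obtain semistable bundles by extending the structure group from $SO(3)=PGL_2$. In every case, the general $G'$-bundle is therefore semistable at any given $r>e$ with $r_K\le r<e+c$.

Since $\max(e,r_K)<r_0<e+c$, Lemma 1.8 applies. Thus $E_1$ is semistable at $r_0$. By Corollary 1.6, it remains to decide when $\tau$ is a Schur type.

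The map $\delta:\mathfrak m_1^2\to\mathfrak u_1^{m-2}$, $y\mapsto y\cdot v_0$, has kernel $H^0(\mathfrak g_1(E_1))$. So $\delta$ is injective by Lemma 1.8. Let $\mathfrak c\subset\mathfrak m_0$ be the stabilizer of $v_0$. The lists below show that $\mathfrak c$ is reductive and acts semisimply.

Choose a $\mathfrak c$-stable complement to the image of $\delta$. Using $\exp(\mathfrak m_1^2)$, we may move any $(v_0,v_1,v_2)$ so that $v_1$ lies in this complement. The equation $x\cdot v_1+\delta(y)=0$ with $x\in\mathfrak c$ then forces $y=0$. Hence $\tau$ is a Schur type if and only if $\mathfrak c$ has zero generic stabilizer on
$$V'=\operatorname{coker}\delta\oplus\mathfrak u_2^{\,m-4}.$$

Case 1: $G'$ is of type $A_p$ with $p=\operatorname{rank}G-1$. This covers the rows
$$(A_2,\omega_1,\omega_2),\quad(D_n,\omega_1,\omega_{n-1}\text{ or }\omega_n),\quad(D_n,\omega_n,\omega_{n-1}),\quad(E_6,\omega_1,\omega_2).$$
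In each of them $\alpha$ is an end node of $G'$ and $m\ge p$, so $\mathfrak c=\mathbb C\omega$. The dimensions of $\operatorname{coker}\delta$ are respectively
$$m-4,\quad(n-1)(m-n),\quad\tfrac12(n-1)\big((m-2)(n-2)-4\big),\quad10(m-4).$$
These are positive by (2.2) and, in the third row, because $m\ge n-1\ge4$. So $\tau$ is a Schur type, and the same inequalities show that it is admissible.

Case 2: the remaining rows. Here $d=2$ and $m\ge5$. Put $A=\mathbb C^j$ and $B=\mathbb C^b$, where $b=n-j$.

| $G,\ \omega$ | $G'$ | $\mathfrak c$ | $\mathfrak u_1\oplus\mathfrak u_2$ |
|---|---|---|---|
| $PSO(N),\ \omega_2$ | $A_1$ | $\mathfrak{so}_{N-4}\oplus\mathbb C\omega$ | $\mathbb C^{N-4}\oplus\mathbb C$ |
| $C_n,\ \omega_j$ | $C_b$ | $\mathfrak{gl}(A)$ | $(A\otimes B)\oplus\operatorname{Sym}^2A$ |
| $D_n,\ \omega_j,\ b\ge3$ | $D_b$ | $\mathfrak{gl}(A)$ | $(A\otimes B)\oplus\wedge^2A$ |
| $D_n,\ \omega_{n-2}$ | $A_1$ | $\mathfrak{gl}(A)\oplus\mathfrak{sl}(B)$ | $(A\otimes B)\oplus\wedge^2A$ |
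| $E_6,\ \omega_3$ | $A_1$ | $\mathfrak{sl}_5\oplus\mathbb C\omega$ | $\wedge^2\mathbb C^5\oplus\wedge^4\mathbb C^5$ |
| $E_6,\ \omega_6$ | $D_5$ | $\mathfrak{so}_{8-m}\oplus\mathbb C\omega$ | half-spin of $\mathfrak{so}_8$ |
| $E_7,\ \omega_1$ | $D_6$ | $\mathfrak{so}_{10-m}\oplus\mathbb C\omega$ | $S\oplus\mathbb C$ |
| $E_7,\ \omega_6$ | $A_1$ | $\mathfrak{so}_{10}\oplus\mathbb C\omega$ | $S\oplus\mathbb C^{10}$ |

In every row $\mathfrak m_1\cong\mathfrak u_1$ as $\mathfrak c$-modules. In the rows involving $A$ and $B$, this holds because $\mathfrak m_1=A\otimes B^*$. In the others, the bracket with one component of $v_0$ is an isomorphism. So $V'\cong(\mathfrak u_1\oplus\mathfrak u_2)^{m-4}$.

For $PSO(N)$, the generic stabilizer is $\mathfrak{so}_{N-m}$, which gives the condition $m\ge N-1$.

For $C_n$ with $m\ge6$, two general symmetric tensors already have zero stabilizer. For $m=5$, we obtain the stabilizer of $b$ general vectors in $\mathfrak{so}(A)$. It is zero exactly when $b\ge j-1$.

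For $D_n$ with $m\ge6$, the stabilizer is zero by Lemma 2.4. For $m=5$, we have $b$ vectors and one tensor $q\in\wedge^2A$. If $b\ge j$, then $b\ge3$ and the vectors span $A$, so the stabilizer is zero. If $b<j$, choose $0\ne\ell\in A^*$ vanishing on the vectors, and $0\ne a\in A$ with $a\wedge\iota_\ell q=0$. Then $a\otimes\ell$ lies in the stabilizer.

For $(E_6,\omega_6)$ and $(E_7,\omega_1)$, the algebra $\mathfrak c$ lies in $\mathfrak{so}_3\oplus\mathbb C$ and $\mathfrak{so}_5\oplus\mathbb C$ respectively. The space $\mathfrak u_1$ consists of four copies of a faithful representation of dimension $2$ or $4$. So the generic stabilizer is zero.

The last two cases are Lemma 2.3 (iii) and (iv). All these conditions agree with Table 1.

### 2.4. The types $(D_n,\omega_n,\omega_{n-1})$ with $m\le n-2$.

If $m\le3$, then (1.4) fails. So let $m\ge4$, and put $p=n-1-m\ge1$.

We regard $E_v$ as an orthogonal vector bundle of rank $2n$, formally twisted by half a divisor. Put
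$$Y=\mathcal O\big((\sigma+(1-c)f)/2\big),\qquad Y'=Y^{-1}(f),\qquad s=e+c-r .$$
At $r$ we have $2\deg Y=1-s$ and $2\deg Y'=1+s$.

The component $v_0$ defines a Lagrangian subbundle, which is an extension of $Y'$ by $Y^{\oplus(n-1)}$. Since $\dim\operatorname{Ext}^1(Y',Y)=m$, for general $v$ this subbundle is $R\oplus Y^{\oplus p}$, where
$$0\to Y^{\oplus m}\to R\to Y'\to0$$
is the universal extension. By 2.2 for type $A_m$, the bundle $R$ is stable at all $r>e$ with $r_K\le r<e+c$. Moreover,
$$2\deg R=(m+1)-(m-1)s.\tag{2.5}$$

The orthogonal bundle $Q=R^\perp/R$ is an extension of $(Y^{-1})^{\oplus p}$ by $Y^{\oplus p}$. It is given by $m-2$ general tensors in $\wedge^2\mathbb C^p$. We will use
$$\chi(Y^2)=2-m,\qquad\chi(YY')=2,\qquad\chi(Y^{-2})=\chi(Y^{-1}Y')=0 .$$
In particular, $\chi(\wedge^2R)=2m-(m-2)\binom m2<0$.

Case 1: $p$ is even, or $p\ge3$ is odd and $m\ge5$. Here $l=m$. By (2.5), stability requires $s>(m+1)/(m-1)$, that is, $r_L<r_+$. Assume this, and note that $r_+<e+c-1$. Consider
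$$E_1=R\oplus R^*\oplus Q.$$

If $p$ is odd, then a general $Q$ is a stable orthogonal bundle near $r_+$. This follows from 2.2 for $D_p$ (with $D_3=A_3$), applied with $c-1$ and $m-2$ in place of $c$ and $m$. By Lemma 1.8, $E_1$ is semistable at $r_+$ and $H^0(\operatorname{ad}E_1)=\mathbb C$. This line acts with nonzero weight on $H^1(\wedge^2R)\ne0$.

If $p$ is even, we specialize $Q$ to $W\otimes\mathbb C^p$. Here $\mathbb C^p$ is symplectic, and $W$ is a general extension of $Y^{-1}$ by $Y$, which is stable near $r_+$ by 2.2. Again $E_1$ is semistable at $r_+$, and now $H^0(\operatorname{ad}E_1)=\mathbb C\oplus\mathfrak{sp}(\mathbb C^p)$. The space $H^1(\operatorname{ad}E_1)$ has the direct summands
$$H^1(\wedge^2R),\qquad H^1(\operatorname{Sym}^2W)\otimes\wedge^2\mathbb C^p,\qquad H^1(R\otimes W)\otimes\mathbb C^p .$$
We have $-\chi(\operatorname{Sym}^2W)=m-3\ge1$ and $-\chi(R\otimes W)=m^2-3m-2\ge2$. So the generic stabilizer is zero by Lemma 2.4 (i).

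For either parity, Lemma 1.7 and Corollary 1.6 give $\mathfrak M_L(\tau)\ne\emptyset$.

Case 2: $p=1$, or $p$ is odd and $m=4$. In this case $Q$ has a Lagrangian subbundle with determinant $Y^{-1}$. This is clear if $p=1$. If $m=4$ and $p=2i+1$, Kronecker's normal form puts a general pair of skew tensors in $A'\wedge A''$, where $\mathbb C^p=A'\oplus A''$ and $\dim A'=i$. The resulting extension of $A''^*\otimes Y^{-1}$ by $A'\otimes Y$ is the required subbundle.

Its preimage $\Lambda\subset R^\perp$ is Lagrangian, and $2\deg\Lambda=m-(m-2)s$. So stability requires $s>m/(m-2)$.

If $m=4$, then $n$ is even, and this inequality says $r_L<r_K$. So the moduli space is empty, as claimed.

If $m\ge5$, then $p=1$ and $l=m-1$, and the inequality says $r_L<r_+$. Assume this. Since $\chi(R\otimes Y)=2-m(m-2)<0$, there is a nonsplit extension
$$0\to R\to\Lambda\to Y^{-1}\to0.$$
At $s=(m+1)/m$, which lies beyond $r_+$, the outer terms are stable of equal slope. Hence $\Lambda$ is simple, and it is semistable there.

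By Corollary 1.6 for $PGL_n$, a general deformation $\Lambda_1$ of $\Lambda$ is stable near $r_+$. The bundle $E_1=\Lambda_1\oplus\Lambda_1^*$ has type $\tau$. By Lemma 1.8, it is semistable at $r_+$ and $H^0(\operatorname{ad}E_1)=\mathbb C$. Finally, $\chi(\wedge^2\Lambda_1)=\chi(\wedge^2R)+m<0$. So Lemma 1.7 and Corollary 1.6 apply again.

This completes the proof of Proposition 2.1. $\square$

Every admissible type satisfies $m>2d$, that is, $r_+>r_K$. So for $e\le1$, Corollary 1.6 and Proposition 2.1 with $L=-K$ show that *the admissible types with $w\cdot f\neq 0$ are exactly the Schur types with $w\cdot f\neq 0$*.

## 3. Moduli spaces of stable principal bundles.

### 3.1. The types with $w\cdot f=0$.

The general bundle of such a type is trivial on a general fiber. By Corollary 1.6 with $D=f$, for $r_L\ge r_K$ the space $\mathfrak M_L(\tau)$ is nonempty exactly when $\tau$ is a Schur type. By Remark 1.3, this condition does not depend on $e$.

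If $w=[\lambda]f\ne0$, we take $e=0$ and exchange the rulings. It follows that $\tau$ is a Schur type exactly when it is admissible.

For $w=0$, we use two results of [5].

- The least number of long root elements generating $\mathfrak g$ is $n+1$ for $A_n$ and for $B_n$ ($n\ge3$), $2n$ for $C_n$, $n$ for $D_n$, $4$ for $G_2$, and $5$ for $F_4,E_6,E_7,E_8$.
- Two, three or four long root elements generate a subalgebra of dimension at most $3$, $8$ or $28$ respectively.

**Lemma 3.1.** *The type $(0,k)$ is a Schur type if and only if $k\ge s(G)$.*

*Proof.* Let $E$ be as in Proposition 1.2 (i). A section of $\operatorname{ad}E$ is constant on general fibers and on $\sigma$, so it is given by some $x\in\mathfrak g$. It has no pole along $t=t_i$ exactly when $[x_i,x]=0$. So we must decide when $k$ general long root elements have zero common centralizer.

This holds for $k\ge s(G)$. Indeed, $s(G)$ such elements generate either $\mathfrak g$ or one of the subalgebras $D_n\subset B_n$, $A_2\subset G_2$, $D_4\subset F_4$, and these have zero centralizer.

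Now let $k=s(G)-1$. In the standard representation, a long root element has rank $1$ in types $A$ and $C$, and rank $2$ in types $B$ and $D$. In type $A$, the $x_i$ kill a vector $a$ and a covector $\ell$, so they commute with the traceless part of $a\otimes\ell$. In type $C$, they kill a vector $a$ and commute with $a^2$. In types $B_n$ and $D_n$ with $n\ge4$, they kill two independent vectors $a,a'$ and commute with $a\wedge a'$.

In the remaining cases $k=2$, $3$ or $4$. Some $k$ long root elements generate a subalgebra $\mathfrak{sl}_2$, $\mathfrak{sl}_3$ or $\mathfrak{so}_8$ of a proper Levi subalgebra. This subalgebra has the largest possible dimension, and semisimple subalgebras are rigid. So a general $k$-tuple generates a conjugate of it, and has nonzero centralizer. $\square$

Theorems A and B are now proved for $r_L\ge r_K$. This covers all ample divisors when $e\ge2$.

### 3.2. Ample divisors with $r_L<r_K$.

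If $e=0$, we exchange the rulings, which preserves the property of being a Schur type. This gives the bound $r_-$.

Let $e=1$. Let $\rho:X\to\mathbb P^2$ contract $\sigma$, and put $H=\sigma+f$.

**Lemma 3.2.** *Let $\tau$ be a Schur type as in Theorem A or B, other than those for which $r_-=5/4$. Then the general member of $\mathcal P(\tau)$ is $H$-semistable.*

*Proof.* Write $w=[\eta]H+[\lambda]\sigma$, where $\eta$ and $\lambda$ are zero or minuscule. Put $k'=k-(\lambda,\lambda)/2$.

It suffices to find a semistable bundle of type $([\eta]H,k')$ on $\mathbb P^2$. Indeed, pull it back and replace it by the torus bundle $\lambda\sigma$ on an analytic neighborhood of $\sigma$. The result has type $\tau$. By the Mehta–Ramanathan theorem, it is semistable on a general curve in $|nH|$ for large $n$. It is prioritary because $H\cdot(K+f)<0$.

If $\eta=0$, then $SL_2$-bundles give all $k'\ge0$; put $\kappa=0$. Otherwise $\eta$ is a sum of first fundamental coweights of mutually orthogonal subsystems of long roots, of types $A_1$, $A_2$ or $A_3$.

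By [8], $\mathbb P^2$ has stable bundles of rank $2$, $3$, $4$ with $c_1=1$ for all $c_2\ge1$, $2$, $3$ respectively. Their least values of $k$ are $3/4$, $5/3$ and $21/8$. Extending the structure group, we obtain semistable $G$-bundles for all $k'\in\kappa+\mathbb Z_{\ge0}$, where $\kappa$ is as follows.

| $G,\ \eta$ | subsystem | $\kappa$ | upper bound for $\kappa-1+(\lambda,\lambda)/2$ |
|---|---|---|---|
| $A_2$ | $A_2$ | $5/3$ | $1$ |
| $B_n$ | $2A_1$ | $3/2$ | $1$ |
| $C_n,\ n\ge1$ | $nA_1$ | $3n/4$ | $n-1$ |
| $D_n$, vector | $2A_1$ | $3/2$ | $n/2-1$ |
| $D_n$, half-spin, $n$ even | $\frac n2A_1$ | $3n/8$ | $n/2-1$ |
| $E_6$ | $2A_2$ | $10/3$ | $3$ |
| $E_7$ | $3A_1$ | $9/4$ | $2$ |
| $D_n$, half-spin, $n$ odd | $A_3+\frac{n-3}2A_1$ | $3n/8+3/2$ | $(n+1)/2$ |

Since $k'\equiv\kappa\pmod{\mathbb Z}$, it is enough to have $k>\kappa-1+(\lambda,\lambda)/2$. This follows from (1.4) when $\eta=0$, and in every row but the last. In the last row there are three possibilities.

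- If $\lambda$ is not a half-spin coweight, then $w\cdot f$ is a half-spin class. As $m$ is odd, Table 1 gives $k\ge5n/8>3n/8+1$, which suffices.
- If $\lambda$ is a half-spin coweight and $w\cdot f\neq0$, then we are in the fifth row of Table 1. So $k\ge(n+2)/2$, which suffices.
- If $w\cdot f=0$, then $k$ is an integer, and $k>n/2$ by (1.4). The only value left is $k=(n+1)/2$, which we excluded. $\square$

For these types, Corollary 1.6 with $D=H$ gives stable bundles for all $1<r_L\le r_K=3/2$. The next lemma treats the remaining types.

**Lemma 3.3.** *Let $G$ be of type $D_n$ with $n\ge5$ odd. Let $\tau=([\lambda]f,(n+1)/2)$ with $\lambda$ a half-spin coweight. Then $\mathfrak M_L(\tau)\ne\emptyset$ if and only if $r_L>5/4$.*

*Proof.* The type $([\lambda]\sigma,k)$ on $\mathbb F_0$ has $\omega=\omega_{n-1}$ and $m=4$, up to an automorphism of $G$. So $\tau$ is a Schur type.

Let $R_0$ be the exceptional bundle on $\mathbb P^2$ of rank $5$ with $c_1=-2$ and $c_2=4$ [8]. It is stable and rigid. By Corollary 1.6 for $PGL_5$ with $D=H$, the bundle $\rho^*R_0$ is stable for $1<r\le3/2$. By the case $A_1$, which is already proved, there is a rank-2 bundle $W_0$ with $c_1=-f$ and $c_2=1$ which is stable near $r=5/4$. Put
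$$R=\rho^*R_0(f/2),\qquad W=W_0(f/2),\qquad E_1=R\oplus R^*\oplus(W\otimes\mathbb C^{n-5}).$$
We compute
$$c_1(R)=\tfrac12(H-5\sigma),\quad K\cdot c_1(R)=1,\quad\operatorname{ch}_2(R)=-3,\quad\operatorname{ch}_2(W)=-1.$$
Hence $E_1$, with a suitable orientation, has type $\tau$. The degree of $R$ at $r$ is $(5-4r)/2$. By Lemma 1.8, $E_1$ is semistable at $5/4$. Corollary 1.6 and 3.1 now give stable bundles for all $r_L>5/4$.

Conversely, Riemann–Roch gives
$$\chi(R^*\otimes W)=10+1-11=0,\qquad\chi(\wedge^2R^*)=10+2-12=0.$$
These two bundles have no $H^0$ by Lemma 1.8, and no $H^2$ by semistability. So they have no $H^1$. Thus the isotropic subbundle $R$ deforms along with every small deformation of $E_1$. Since $\mathcal P(\tau)$ is irreducible, its general member is not stable for $r_L\le5/4$. $\square$

This completes the proofs of Theorems A and B.

### 3.3. Rationality.

*Proof of Theorem C.* By Remark 1.3 and the symmetry of $\mathbb F_0$, we may assume that $w\cdot f\ne0$. By 2.1, $\mathfrak M_L(\tau)$ is birational to the rational quotient $V/\Gamma$. Here $\Gamma=M_0\ltimes\mathfrak m_1^2$, where $M_0$ is the centralizer of $\mu$ and $\omega$.

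(i) In the first, second and fifth rows, $M_0$ maps onto $GL(\mathfrak u_0)$. We may therefore normalize the first $\dim\mathfrak u_0$ components of $v_0$ to a fixed basis. In the first row, the quotient is then an affine space. In the other two, it is the projective bundle $\mathbb P(\operatorname{coker}\delta)$ over an open subset of an affine space.

In the fourth row, we use $\mathfrak m_1^2$ to make two components of $v_1$ zero. Then, in both the third and the fourth row, we must divide a sum of standard and trivial representations of some $SO(p)$ by $SO(p)$ and by a torus which scales the summands. There are at least $p-1$ standard summands.

The field of $SO(p)$-invariants is freely generated by the following functions:

- the coordinates on the trivial summands;
- the inner products of the first $p-1$ vectors;
- the coordinates of the other vectors in the basis formed by these $p-1$ vectors and their cross product.

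All of them are eigenfunctions of the torus. So the quotient is rational.

(ii) Put $c_0=\dim M+4$. If $k$ is large, then $c+e\ge c_0$. Multiplication by a section of $\mathcal O(c+e-c_0)$ gives a surjection of $\Gamma$-modules
$$V\to H^1(\mathfrak u_F(-e))\to V^\flat:=H^1(\mathbb P^1,\mathfrak u_F(c-c_0)).$$
The pair $(\Gamma,V^\flat)$ depends only on the row of Table 1.

The group $M$ acts faithfully on $\mathfrak u$. So for $1\ne g\in\Gamma$, the endomorphism $g-1$ of $\mathfrak u_F$ has a nonzero matrix entry, and this entry is surjective on $H^1$. Hence $g-1$ has rank at least $c_0-3>\dim\Gamma$ on $V^\flat$. A dimension count shows that $\Gamma$ acts generically freely on $V^\flat$.

By Hilbert's Theorem 90, $V/\Gamma$ is birational to $(V^\flat/\Gamma)\times\mathbb A^q$, where $q$ tends to infinity with $k$. So $\mathfrak M_L(\tau)$ is rational for large $k$ if and only if $V^\flat/\Gamma$ is stably rational.

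Let $M_0'$ be the derived group of $M_0$. The maps
$$V^\flat/M_0'\to V^\flat/M_0\to V^\flat/\Gamma$$
are generically a torsor under a split torus and an affine space bundle. So the question is whether the generically free linear quotients of $M_0'$ are stably rational. This does not depend on the representation.

Outside the stated exceptions, $M_0'$ is a product of special linear groups, a special orthogonal group, $\operatorname{Spin}_8$ or $\operatorname{Spin}_{10}$. The answer is positive in the first case because all torsors are Zariski locally trivial. It is positive in the second case by (i), and for $\operatorname{Spin}_n$ with $n\le14$ by [16]. $\square$

*Remark* 3.4. In the exceptional cases of (ii), $M_0'$ is the simply connected group of type $E_6$, or $(SL_j\times SL_{n-j})/\{\pm1\}$. By the proof, rationality for large $k$ is then equivalent to the stable rationality of the generically free linear quotients of these groups.

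### 3.4. Bundles on $\mathbb P^2$.

**Corollary 3.5.** *Let $\tau$ be a type on $\mathbb P^2$. Its moduli space of stable bundles is nonempty if and only if $\mathfrak M_{-K}(\rho^*\tau)$ is nonempty, and the two spaces are then birational. In particular, for $N\ge7$ and odd $c_2\ge N-1$, the moduli space of stable $SO(N)$-bundles on $\mathbb P^2$ is rational.*

*Proof.* If $E$ is stable on $\mathbb P^2$, then $H^2(\rho^*\operatorname{ad}E(-f))=H^2(\operatorname{ad}E(-1))=0$. So $\rho^*E$ is prioritary, and $\rho^*\tau$ is a Schur type. The pull-backs are exactly the bundles which are trivial on $\sigma$, and they form an open substack of $\mathcal P(\rho^*\tau)$.

Conversely, a $(-K)$-stable bundle has $H^2(\operatorname{ad}E(-\sigma))=0$. So its general deformation is rigid on $\sigma$, and hence trivial on $\sigma$ because $w\cdot\sigma=0$. Lemma 1.5 holds on $\mathbb P^2$ with the same proof, and there its two inequalities are incompatible. Therefore the general bundle descends to a stable bundle.

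For the last assertion, note that $c_2=2k$ is odd exactly when $w_2\ne0$, and apply Theorems B and C. $\square$
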